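\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\View}{\mathrm{View}}

\title{A Direct Manipulation Attack on Local Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheu, Smith, and Ullman proved that in every non-interactive locally private
protocol, a few corrupted users can make uniform data look like data that is far
from uniform. We give a short proof of their theorem, in their threat model and
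with both of their bounds. The attack is a single formula: a corrupted user
samples from the positive part of the difference between the desired message
distribution and what the honest users supply. Its analysis is one pointwise
inequality followed by Hoeffding's inequality. There is no reduction to binary
data or to randomized response, and no use of approximate differential privacy.
The bound for binary data comes out as a special case.
\end{abstract}

\section{Introduction}

In a \emph{locally differentially private} protocol~\cite{EGS03,DMNS06,KLNRS08},
users randomize their data before sending it to an aggregator. Each message
carries only a faint trace of the data, so the aggregator has to magnify whatever
it receives, including messages that were not honestly generated. Cheu, Smith,
and Ullman~\cite{CSU19} showed that this weakness cannot be designed away. With
$n$ users, a domain of size $d$, and privacy parameter $\eps$, an adversary
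controlling $m$ users can fake a change of roughly
$\frac{m}{\eps n}\sqrt{d/\log n}$ in the data distribution, and the result looks
like an execution with no attack at all.

Their proof is a chain of reductions. They first attack randomized response,
comparing two binomial distributions by Stirling's formula. They transfer the
attack to all binary randomizers with the simulation theorem of Kairouz, Oh, and
Viswanath~\cite{KOV15}, and extend it to approximate privacy. Finally they encode
a bit as a random half of $[d]$, and prove two amplification lemmas showing that
the resulting binary randomizers are very private. In this paper we replace the
chain by one observation:
\begin{center}
\emph{An adversary can imitate any distribution that makes few messages
noticeably rarer.}
\end{center}

\paragraph{What Should a Corrupted User Send?}
Suppose a user's message has distribution $q$, and the adversary would like it to
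have distribution $p$. If the user is corrupted with probability $\gamma$, then
honest behavior contributes $(1-\gamma)q$ and the adversary must supply
$p-(1-\gamma)q$. The only obstacle is that this difference may be negative at
some messages, which we call \emph{scarce}. Our adversary samples from the
positive part, and pays at most the probability of a scarce message.

Privacy makes scarce messages unlikely. When we perturb the uniform distribution
by $\mu$ in a random direction, $p(y)/q(y)-1$ is a sum of $d/2$ random signs with
weights $O(\mu\eps/d)$. It rarely drops below $-\gamma$ once $\gamma$ is somewhat
larger than $\mu\eps/\sqrt d$.

\subsection{A Representative Example: Randomized Response}

Suppose each user reports a bit $x\in\{\pm1\}$ correctly with probability
$\frac{1+\eps}{2}$. Unbiased data gives $q(\pm1)=\frac12$, and data with mean
$\mu\ge0$ gives $p(\pm1)=\frac{1\pm\eps\mu}{2}$. The adversary must supply mass
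$\frac{\gamma\pm\eps\mu}{2}$ at $\pm1$, so no message is scarce as long as
$\mu\le\gamma/\eps$. At $\mu=\gamma/\eps$ our rule tells every corrupted user to
send $+1$, as in the familiar attack on this protocol.

\subsection{Summary of Results}

We reprove the main theorem of~\cite{CSU19} in the following form.

\begin{thm}[Informal]\label{thm:informal}
Let $\eps\le1$, and let $\Pi$ be a non-interactive $\eps$-locally private
protocol for $n$ users with data in $[d]$. Write $\bU$ for the uniform
distribution. There are an attack on $m$ users and a distribution $\bP$ with
\[
\|\bP-\bU\|_1=\Theta\left(\min\left\{1,\ \frac{\sqrt d}{\eps}
\left(\frac1{\sqrt n}+\frac{m}{n\sqrt{\log n}}\right)\right\}\right)
\]
such that the attacked execution on $\bU$ and the honest execution on $\bP$ are
within statistical distance $1/10$. The factor $\sqrt{\log n}$ can be dropped if
$\Pi$ has $O(1)$ possible messages and $O(1)$ distinct randomizers, or if
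$d=O(1)$.
\end{thm}

The formal statement is Theorem~\ref{thm:main}. It implies the formal statement
in~\cite{CSU19} and the resulting lower bounds for testing and estimation. It is
slightly stronger: it bounds statistical distance, has no logarithm in the
$1/\sqrt n$ term, and needs no side conditions on $n$, $m$, or $d$. The case
$d=2$ gives their theorem for binary data up to constant factors. We do not
revisit the numerical constants or the approximate-privacy extension of that
auxiliary result, nor their upper bounds.

\subsection{Related Work}

The closest work is~\cite{CSU19} itself. From it we take the choice of a random
half of the domain, the use of Hoeffding's inequality on the likelihood ratio of
a fixed message, and the two ways of summing over messages. Scarce messages are a
one-sided relative of their ``leaky'' messages. What is different here is the
attack, which lets us use this concentration directly. As we recall it, the
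published version~\cite{CSU21} already corrupts users independently, which avoids
the binomial estimates but retains the reduction to randomized response and the
amplification step. We claim no credit for independent corruptions.

Two later works obtain lower bounds with no logarithm, for different statements.
Acharya, Sun, and Zhang~\cite{ASZ21} use earth-mover distance and a stronger
adversary, who reads the honest messages before deciding which to replace. Chhor
and Sentenac~\cite{CS23} use a spectral argument and contaminate \emph{both}
executions. In Theorem~\ref{thm:informal} the adversary sees no honest message
and one execution is left untouched. In that setting the logarithm cannot simply
be deleted (Remark~\ref{rem:log}).

Our tools are standard. Normalized positive parts appear in maximal couplings and
in the two-point lower bound for Huber contamination~\cite[Theorem~5.1]{CGR18};
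our attack is a one-sided, approximate version of that construction. Pairing up
the domain is due to Paninski~\cite{Pan08}. The $1/\sqrt n$ term involves no
manipulation, and we prove it by the usual second-moment
calculation~\cite{DJW13,ACT20}.

\subsection{Organization}

Section~\ref{sec:prelims} fixes the model. Section~\ref{sec:attack} analyzes the
attack for an arbitrary target distribution. Section~\ref{sec:private} chooses
the target, proves the theorem, and derives its consequences.

\section{Threat Model and Preliminaries}\label{sec:prelims}

\subsection{Local Differential Privacy}

A protocol $\Pi$ begins by drawing a public string $S$, independently of the
data. User $i$, holding $x_i\in[d]$, then uses fresh coins to send a message
$y_i\in\cY$ with probability $R_i(y_i\mid x_i,S)$. The aggregator's output is a
possibly randomized function of its \emph{view} $(S,y_1,\dots,y_n)$. The protocol
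is \emph{$\eps$-locally private} if
\[
R_i(y\mid x,S)\le e^{\eps}\,R_i(y\mid x',S)\qquad\text{for all } i,y,x,x',S.
\]
As in~\cite{CSU19}, our notation treats $\cY$ as discrete.\footnote{For a general
message space, use densities with respect to the distribution $q_i$ defined
below, and replace sums by integrals.} We let $K\in[1,\infty]$ be $|\cY|$ times
the largest number of distinct randomizers among $R_1,\dots,R_n$ for a fixed
value of $S$. This is the quantity $|\cY|\cdot|\vec R|_{\neq}$ of~\cite{CSU19}.

\subsection{Threat Model: Manipulation Attacks}

An attack $M$ selects at most $m$ users and dictates their messages, after which
the remaining users run their randomizers. We write $\View(\bP)$ for the
distribution of the view when the data is i.i.d.\ from $\bP$ and nobody is
corrupted. We write $\View(\bU,M)$ for its distribution when the data is i.i.d.\
uniform and $M$ attacks.

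Our attacks never look at the data or the honest messages, and they select users
independently of $S$. They are therefore \emph{public-string-oblivious}, the
weaker of the two kinds in~\cite{CSU19}. If exactly $m$ corruptions are required,
we corrupt extra users and have them run their randomizers on fresh uniform
inputs, which does not change $\View(\bU,M)$.

\subsection{Notational Conventions and Standard Facts}

We write $t_+=\max\{t,0\}$ and $\kappa=e^\eps-1$, so that $\kappa\le2\eps$ for
$\eps\le1$. Statistical distance is $\SD(a,p)=\sum_y(a(y)-p(y))_+$, and $\KL$ is
relative entropy in nats. Over product distributions, $\SD$ is subadditive and
$\KL$ is additive. For two views, either quantity can be computed by fixing $S$
and then averaging over $S$. We use two textbook inequalities.
\begin{itemize}
\item \emph{Pinsker}~\cite{CT06}: $\SD(p,q)\le\sqrt{\KL(p\|q)/2}$.
\item \emph{Hoeffding}~\cite{Hoe63}: if the $z_j$ are independent uniform signs
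and $\sum_jw_j^2\le\sigma^2$, then
$\Pr[\sum_jz_jw_j<-t]\le e^{-t^2/(2\sigma^2)}$ for all $t>0$.
\end{itemize}

\section{An Attack Against Arbitrary Protocols}\label{sec:attack}

In this section we fix $1\le m\le n$ and any target distribution $\bP$ over
$[d]$. Privacy plays no role yet. Given $S$, let $q_i$ and $p_i$ be the
distributions of user $i$'s honest message when the data comes from $\bU$ and
$\bP$, respectively. Set $\gamma=m/(20n)$, and define the set of \emph{scarce}
messages
\[
B_i=\{y\in\cY : p_i(y)<(1-\gamma)\,q_i(y)\}.
\]

\begin{center}
\fbox{\parbox{0.88\textwidth}{
\textbf{The attack $M_{\bP}$.} Put each user in a set $C$ independently with
probability $\gamma$. If $|C|>m$, do nothing. Otherwise, each $i\in C$
independently sends $y$ with probability proportional to
$\big(p_i(y)-(1-\gamma)\,q_i(y)\big)_+$.}}
\end{center}

\begin{lem}\label{lem:attack}
Let $b=\min\{1,\sum_{i=1}^n q_i(B_i)\}$. Then
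$\SD\big(\View(\bU,M_\bP),\View(\bP)\big)\le\frac1{20}+\E_S[b]$.
\end{lem}

\begin{proof}
By Markov's inequality $\Pr[|C|>m]\le1/20$, so at a cost of $1/20$ we may assume
the attack goes ahead whatever the size of $C$. Fix $S$. The function
$p_i-(1-\gamma)q_i$ sums to $\gamma$, so its positive part sums to some
$Z_i\ge\gamma$. In particular the attack is well defined. The messages are now
independent, and the $i$-th has distribution
\[
a_i=(1-\gamma)q_i+\frac{\gamma}{Z_i}\big(p_i-(1-\gamma)q_i\big)_+
\ \le\ \max\{p_i,\,(1-\gamma)q_i\}.
\]
Thus $a_i\le p_i$ outside $B_i$ and $a_i\le q_i$ inside $B_i$, which gives
$\SD(a_i,p_i)\le q_i(B_i)$. The two product distributions are therefore within
distance $b$, and we average over $S$.
\end{proof}

\section{Attacks Against Private Protocols}\label{sec:private}

In this section $\Pi$ is $\eps$-locally private, and we apply
Lemma~\ref{lem:attack} to a random target.

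\subsection{A Family of Data Distributions}

Let $k=\lfloor d/2\rfloor$ and $\mu\in(0,1]$. For $z\in\{\pm1\}^k$, define
\[
\bP_z(2j-1)=\frac{1+\mu z_j}{d},\qquad \bP_z(2j)=\frac{1-\mu z_j}{d}
\qquad(j\in[k]),
\]
with $\bP_z(d)=1/d$ if $d$ is odd. The distance $\|\bP_z-\bU\|_1=2k\mu/d$ equals
$\mu$ for even $d$, and is at least $2\mu/3$ for every $d\ge2$. From now on $z$
is uniformly random and the target is $\bP_z$. Note that $p_i$ and $B_i$ depend
on $z$, while $q_i$ does not.

\begin{clm}\label{clm:signs}
Fix $S$, $i$, and $y$ with $q_i(y)>0$. There are weights $w_j$, not depending on
$z$, such that
\[
\Delta_i(y):=\frac{p_i(y)}{q_i(y)}-1=\sum_{j=1}^kz_jw_j
\qquad\text{and}\qquad |w_j|\le\frac{\mu\kappa}{d}.
\]
In particular, $\sum_jw_j^2\le\sigma^2:=\mu^2\kappa^2/(2d)$.
\end{clm}

\begin{proof}
Write $r_x=R_i(y\mid x,S)$. The identity holds with
$w_j=\frac\mu d\cdot\frac{r_{2j-1}-r_{2j}}{q_i(y)}$. By privacy, any two of the
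$r_x$ differ by at most $\kappa\min_xr_x\le\kappa\,q_i(y)$.
\end{proof}

Messages with $q_i(y)=0$ also have $p_i(y)=0$. They are never scarce, and we
ignore them.

\subsection{Analysis for a Random Target}

\begin{thm}\label{thm:main}
Fix any $n\ge1$, $0\le m\le n$, $d\ge2$, $\eps>0$, and any $\eps$-locally private
protocol for $n$ users with data in $[d]$. Let $L=\min\{\ln(20n),\ln(20K),d\}$,
and suppose
\[
0<\mu\le\mu^*:=\min\left\{1,\ \frac{\sqrt d}{25(e^\eps-1)}
\left(\frac1{\sqrt n}+\frac{m}{n\sqrt L}\right)\right\}.
\]
Then there are public-string-oblivious attacks $M_z$ on $m$ users such that
\[
\E_z\Big[\SD\big(\View(\bU,M_z),\View(\bP_z)\big)\Big]\le\frac1{10}.
\]
\end{thm}

\begin{proof}
With $\gamma=m/(20n)$, the hypothesis gives
$\frac{\mu\kappa}{\sqrt d}\le\frac15\cdot\frac1{5\sqrt n}
+\frac45\cdot\frac{\gamma}{\sqrt L}$. So one of two cases holds.

\medskip\noindent\emph{Case 1: $\mu\kappa/\sqrt d\le\gamma/\sqrt L$.}
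Then $m\ge1$, and we take $M_z=M_{\bP_z}$. By Lemma~\ref{lem:attack}, it is
enough to show $\E_z[b]\le1/20$ for each fixed $S$. If $L=d$, then
$|\Delta_i(y)|\le\mu\kappa\le\gamma$, so nothing is scarce and $b=0$. Otherwise,
Claim~\ref{clm:signs} and Hoeffding's inequality give, for every $i$ and $y$,
\[
\Pr_z[y\in B_i]=\Pr_z[\Delta_i(y)<-\gamma]\le e^{-\gamma^2/(2\sigma^2)}\le e^{-L}.
\]
Averaging over $y\sim q_i$ and summing over $i$ shows $\E_z[b]\le ne^{-L}$. Also,
$b=0$ unless one of at most $K$ pairs of a randomizer and a message is scarce, so
$\E_z[b]\le Ke^{-L}$. The smaller of these two bounds is $1/20$.

\medskip\noindent\emph{Case 2: $\mu\kappa/\sqrt d\le1/(5\sqrt n)$.}
Here $M_z$ does nothing. Since $\ln(1+t)\le t$ and $\E_{q_i}[\Delta_i]=0$,
\[
\KL(p_i\|q_i)=\E_{q_i}\big[(1+\Delta_i)\ln(1+\Delta_i)\big]
\le\E_{q_i}\big[\Delta_i^2\big].
\]
Claim~\ref{clm:signs} gives $\E_z[\Delta_i(y)^2]\le\sigma^2$. Summing over $i$
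and averaging over $S$, we obtain
\begin{equation}\label{eq:kl}
\E_z\Big[\KL\big(\View(\bP_z)\,\big\|\,\View(\bU)\big)\Big]\le n\sigma^2 .
\end{equation}
In this case $n\sigma^2\le1/50$. By Pinsker's and Jensen's inequalities, the
expected statistical distance is at most $1/10$.
\end{proof}

Taking $\mu=\mu^*$ and the best $z$ proves Theorem~\ref{thm:informal}.

\subsection{Comparison with the Original Statements}

\noindent\textbf{Large Domains.}
The formal version of the theorem in~\cite{CSU19} is the last lemma of their
Section~4.2. It takes $\eps<1$ and $d$ even, and its target $\bP_{H,\mu}$ puts
mass $(1+\mu)/d$ on each element of a uniformly random half $H\subset[d]$ and
$(1-\mu)/d$ elsewhere. If we relabel $[d]$ by a uniformly random permutation
before applying Theorem~\ref{thm:main}, then $\bP_z$ becomes exactly this random
target, and the attack $M_H$ depends only on $H$. By Markov's inequality, with
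probability at least $7/10$ over $H$, every set $Y$ of views satisfies
\[
\Pr[\View(\bP_{H,\mu})\in Y]\le\Pr[\View(\bU,M_H)\in Y]+\tfrac13 .
\]
The original asks for probability above $2/3$, and allows a factor $51$ and an
additive term $61/180$. As for the distance, let $N=\min\{n,K\}\ge2$. Then
$1\le L\le6\ln N$, so at $\mu=\mu^*$,
\[
\|\bP_{H,\mu}-\bU\|_1\ge\min\left\{1,\ \frac{\sqrt d}{125\,\eps\sqrt{\ln N}}
\left(\frac1{\sqrt n}+\frac mn\right)\right\}.
\]
This is their bound, whose constant is unspecified. The cap at $1$ is implicit
there, since $\bP_{H,\mu}$ must be a distribution.

\medskip\noindent\textbf{Binary Data.}
For $d=2$ we have $L=2$, and the two targets are the Bernoulli distributions with
parameters $(1\pm\mu)/2$. Each can therefore be imitated to within statistical
distance $1/5$, with
$\mu=\Theta(\min\{1,\frac1{\eps\sqrt n}+\frac m{\eps n}\})$ for $\eps\le1$.

\begin{rem}\label{rem:log}
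No attack or target allows $L$ to be replaced by an absolute constant. Fix $d$,
$\eps$, and $\rho=m/n>0$, and let $n\to\infty$. Let
$\eta=\frac{e^\eps-1}{e^\eps+1}$, and have each user send $y\in\{\pm1\}^d$ with
probability $2^{-d}(1+\eta y_x)$ on input $x$. This randomizer is $\eps$-private.
Corruptions are chosen before the honest coins are tossed, and each corrupted user
would have sent $y$ with probability at most $2\cdot2^{-d}$. So under any attack
on $\bU$, with probability $1-o(1)$, every $y$ has empirical frequency at least
$q(y)-2\rho2^{-d}-o(1)$. On the other hand, a message whose signs oppose those of
$\bP-\bU$ has $p(y)=q(y)-\eta2^{-d}\|\bP-\bU\|_1$. Comparing each frequency with
$q(y)-3\rho2^{-d}$ thus separates the attacked execution from the honest execution
on any $\bP$ with $\|\bP-\bU\|_1\ge4\rho/\eta$. This threshold does not grow
with $d$.
\end{rem}

\subsection{Applications to Testing and Estimation}

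\begin{coro}\label{coro:testing}
For every $\eps$-locally private uniformity tester, there are an attack $M$ on
$m$ users and a distribution $\bP$ with $\|\bP-\bU\|_1\ge2\mu^*/3$ such that one
of the following has probability at least $9/20$: the tester accepts $\bP$ with no
attack, or it rejects $\bU$ under $M$.
\end{coro}

\begin{proof}
Take $\mu=\mu^*$ and a $z$ for which the distance in Theorem~\ref{thm:main} is at
most $1/10$. The two probabilities then sum to at least $9/10$.
\end{proof}

For estimation, \cite{CSU19} adds the known lower bound for protocols that are not
under attack~\cite{YB18}. That bound also follows from~\eqref{eq:kl}, as we show in
Appendix~\ref{apdx:estimation}.

\begin{clm}\label{clm:fano}
For $d\ge30$ and every $\eps$-locally private distribution estimator, there is a
$\bP$ on which the honest execution has $\ell_1$ error at least
$\frac16\min\{1,\frac{d}{10\kappa\sqrt n}\}$ with probability at least $1/2$.
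\end{clm}

\begin{coro}
There is an absolute constant $c>0$ such that every $\eps$-locally private
distribution estimator has $\ell_1$ error at least
\[
c\cdot\min\left\{1,\ \frac1{e^\eps-1}
\left(\frac d{\sqrt n}+\frac mn\sqrt{\frac dL}\right)\right\}
\]
with probability at least $9/20$, either on some $\bP$ with no attack or on $\bU$
under some attack on $m$ users.
\end{coro}

\begin{proof}
Apply Corollary~\ref{coro:testing} to the tester that accepts when the estimate is
within $\mu^*/3$ of $\bU$. This gives error at least $\mu^*/3$, which accounts for
the second term, and also for the first if $d<30$. For $d\ge30$,
Claim~\ref{clm:fano} gives the first term. We use whichever bound is larger.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:private}}\label{apdx:estimation}

This appendix is a routine application of Fano's method, and is not needed for
Theorem~\ref{thm:main}. For distributions $\bJ,\bJ_0$ and an event $G$, the data
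processing inequality applied to the indicator of $G$ gives
\begin{equation}\label{eq:fano}
\bJ(G)\,\ln\frac1{\bJ_0(G)}\le\KL(\bJ\|\bJ_0)+\ln2 .
\end{equation}

\begin{proof}[Proof of Claim~\ref{clm:fano}]
Set $\mu=\min\{1,d/(10\kappa\sqrt n)\}$. Let $\bJ$ be the joint distribution of
$z$ and the estimate $\hat\bP$ when the data comes from $\bP_z$. Let $\bJ_0$ be
the same when the data comes from $\bU$. Inequality~\eqref{eq:kl} holds for every
$\mu\in(0,1]$, so by data processing
$\KL(\bJ\|\bJ_0)\le n\sigma^2\le d/200\le3k/200$.

Let $G$ be the event $\|\hat\bP-\bP_z\|_1<k\mu/(2d)$. Let $\hat z_j$ be the sign
of $\hat\bP(2j-1)-\hat\bP(2j)$, with ties going to $+1$. Each $j$ with
$\hat z_j\ne z_j$ contributes at least $2\mu/d$ to the error. On $G$ there are
thus fewer than $k/4$ such $j$, so $\sum_jz_j\hat z_j>k/2$. Under $\bJ_0$ the
signs $z$ are independent of $\hat z$, and Hoeffding's inequality gives
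$\bJ_0(G)\le e^{-k/8}$. Since $k\ge15$, \eqref{eq:fano} yields
\[
\bJ(G)\le\frac8k\left(\frac{3k}{200}+\ln2\right)<\frac12 .
\]
Hence for some $z$, the error is at least $k\mu/(2d)\ge\mu/6$ with probability at
least $1/2$.
\end{proof}

\end{document}
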